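# A short proof of the logarithmic Barenblatt asymptotics for fast diffusion with critical absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benachour, Iagar and Laurençot proved that solutions of $\partial_tu=\Delta u^m-u^{m+2/N}$, with $(N-2)_+/N<m<1$, approach one particular Barenblatt profile in logarithmically corrected variables. We give a short proof. We rescale the solution by its own mass, identify the limit by strict $L^1$ contraction, and then read off the logarithm from the mass balance. The same proof replaces their pointwise decay hypothesis by a weaker integral condition, which is necessary for convergence in $L^1$.

## 1. The result

Let $N\ge1$, $(N-2)_+/N<m<1$ and $q=m+2/N$. Let $X$ be the set of nonnegative, nonzero functions in $L^1(\mathbb R^N)\cap L^\infty(\mathbb R^N)$. We consider

$$
\partial_tu=\Delta u^m-u^q\quad\text{in }(0,\infty)\times\mathbb R^N,\qquad u(0)=u_0\in X. \tag{1}
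$$

Put

$$
\alpha=\frac1{q-1},\qquad \beta=\frac\alpha N=\frac1{2-N(1-m)},\qquad \gamma=\frac{\alpha(1-m)}2 .
$$

These exponents are positive and satisfy $1+2\gamma=2\beta$ and $\alpha-N\gamma=N/2$. The Barenblatt profiles are

$$
\sigma_A(y)=(A+B_0|y|^2)^{-1/(1-m)},\qquad B_0=\frac{(1-m)\beta}{2m},\qquad A>0 .
$$

Let $\sigma=\sigma_{A_*}$ be the profile for which

$$
\int\sigma^q=\frac N2\int\sigma , \tag{2}
$$

and set $\mu=\int\sigma$. In polar coordinates, (2) gives the unique value

$$
A_*=\Big(\frac{2I_q}{NI_1}\Big)^{\frac{N(1-m)}{Nm+2-N}},\qquad I_p=\int_0^\infty(1+r)^{p/(m-1)}\,r^{(N-2)/2}\,dr .
$$

**Theorem.** *Suppose that*

$$
\int_{|x|>R}u_0=o\big((\log R)^{-N/2}\big)\qquad\text{as }R\to\infty. \tag{3}
$$

*Then, as $t\to\infty$,*

$$
V(t,y):=(t\log t)^{\alpha}\,u\big(t,\;t^\beta(\log t)^{\gamma}y\big)\longrightarrow\sigma(y)
$$

*uniformly in $\mathbb R^N$ and in $L^1(\mathbb R^N)$.*

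### Previous results

For $m=1$, the logarithmic correction goes back to Gmira and Véron [9] and to Galaktionov, Kurdyumov and Samarskii [7]. For $m>1$ it is due to Galaktionov and Vázquez [8], who introduced their stability theorem (the "S-theorem") for this purpose. Qi and Liu [13] enlarged the class of data.

For $m<1$, set

$$
k=N+\frac{mN(mN-N+2)}{2[2-m+mN(1-m)]}>N .
$$

Shi and Wang [14] proved the uniform convergence when $|x|^lu_0(x)$ has a positive limit at infinity for some $l\in[k,2/(1-m))$. The best result I know is that of Benachour, Iagar and Laurençot [2, Theorem 1.2], who assume only $u_0\le K|x|^{-k}$.

Their proof establishes a Bernstein gradient estimate and a sharp pointwise lower bound, and then constructs subsolutions in two ranges of $m$. It also uses the supersolutions of [14], the S-theorem, the asymptotic theory of the fast diffusion equation, and the selection of $A_*$ in [14]. I know of no other proof for this class of data.

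### What is new

The proof below needs none of those ingredients. It quotes only well-posedness and classical a priori estimates, and it uses no convergence theorem, even for the equation without absorption.

The main difficulty in [2] is to keep $V$ from tending to zero. We avoid it by replacing $\log t$ in the scaling by an unknown function $L(t)$, chosen so that the rescaled solution always has mass $\mu$. There is then only one possible limit, and $L(t)\sim\log t$ follows at the end.

Since $k>N$, the hypothesis of [2] implies (3), so the theorem contains [2, Theorem 1.2]. Section 4, which is not needed for the theorem, shows that (3) is necessary for the $L^1$ convergence.

**A misprint.** In the arXiv version of [2], the exponent in the formula for $A_*$ has an extra factor $2$ in its denominator. Integrating the rescaled equation of [2, Section 3] gives $\frac d{ds}\int v=\frac1s\big(\frac N2\int v-\int v^q\big)$, which forces (2), and hence the value above.

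## 2. Preliminaries

Constants $C$ depend only on $N$, $m$ and upper bounds for $\|u_0\|_1$ and $\|u_0\|_\infty$. For $f\in X$, let $U(t)=S_tf$ solve $\partial_tU=\Delta U^m$ with $U(0)=f$. We use the following classical facts.

**(A)** Problem (1) has a unique bounded nonnegative weak solution. It is continuous for $t>0$, belongs to $C([0,\infty);L^1)$, and obeys the comparison principle (see [12]). In particular, $u\le\|u_0\|_\infty$ and $u(t+\tau)\le S_\tau u(t)$.

**(B)** The function $U$ is smooth and positive for $t>0$. The map $S_t$ preserves order and mass, is an $L^1$ contraction, and does not increase the supremum [1, 10, 16].

**(C)** The smoothing estimate [10, 16] and the Aronson–Bénilan and Bénilan–Crandall inequalities [1, 3] hold:

$$
\|U(t)\|_\infty\le Ct^{-\alpha}\|f\|_1^{2\beta},\qquad -\frac{\alpha U}{t}\le\partial_tU\le\frac{U}{(1-m)t}.
$$

Define

$$
Tf(y)=2^\alpha(S_1f)(2^\beta y).
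$$

Since the Barenblatt solution $t^{-\alpha}\sigma(t^{-\beta}x)$ solves the fast diffusion equation, $T\sigma=\sigma$.

**Lemma 1.** *Let $f\in X$ have mass $\mu$.*

*(a) $\|S_1f\|_\infty+\|\nabla S_1f\|_\infty\le C$, with $C$ independent of $f$.*

*(b) If $f\ne\sigma$, then $\|Tf-\sigma\|_1<\|f-\sigma\|_1$.*

*Proof.* (a) By (C), both $W=(S_1f)^m$ and $\Delta W=\partial_tU(1)$ are bounded by $C$. So is $\nabla W$, by the interior gradient estimate for the Laplacian. The claim follows because $S_1f=W^{1/m}$ and $1/m>1$.

(b) The function $g=\max(f,\sigma)$ has mass greater than $\mu$. Hence $D=S_tg-S_tf\ge0$ has positive mass at every time. It solves $\partial_tD=\Delta(cD)$, where $c=m\int_0^1(S_tf+sD)^{m-1}ds$ is smooth and positive for $t>0$. The strong maximum principle gives $S_1g>S_1f$ everywhere. Likewise $S_1g>S_1\sigma$. Therefore

$$
\int\max(S_1f,S_1\sigma)<\int S_1g=\int\max(f,\sigma).
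$$

Using $|a-b|=2\max(a,b)-a-b$ and conservation of mass, we obtain

$$
\|Tf-\sigma\|_1=\|S_1f-S_1\sigma\|_1<\|f-\sigma\|_1. \qquad\square
$$

The next lemma is the cutoff estimate of Herrero and Pierre [10].

**Lemma 2.** *The mass $M(t)=\int u(t)$ satisfies $M'=-\int u^q$, and hence $M(t)\ge e^{-Ct}M(0)>0$. For all $R,t>0$,*

$$
\int_{|x|>2R}u(t)\le C\int_{|x|>R}u_0+C\big(tR^{-1/\beta}\big)^{1/(1-m)} .
$$

*Proof.* Fix a smooth $\zeta:\mathbb R^N\to[0,1]$ equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. Put $\psi=\zeta(x/R)^{2/(1-m)}$ and $Y(t)=\int u(t)\psi$. Then $\Delta\psi$ is supported in $\{|x|\le 2R\}$ and $|\Delta\psi|\le CR^{-2}\psi^m$. By Hölder's inequality,

$$
\int u^m|\Delta\psi|\le CR^{-2+N(1-m)}Y^m=CR^{-1/\beta}Y^m .
$$

Testing (1) with $1-\psi\in C_c^2$ and letting $R\to\infty$ gives $M'=-\int u^q$. Subtracting the identity for fixed $R$ gives

$$
Y'=\int u^m\Delta\psi-\int u^q\psi\le CR^{-1/\beta}Y^m .
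$$

Thus $Y(t)^{1-m}\le Y(0)^{1-m}+CtR^{-1/\beta}$. $\square$

**Lemma 3.** *Let $t>0$ and $a=\|u(t)\|_\infty^{q-1}$. Then*

$$
e^{-2\beta at}\,S_tu(t)\le u(2t)\le S_tu(t).
$$

*Proof.* The upper bound is in (A). For the lower bound, put

$$
\theta(\tau)=\int_0^\tau e^{(1-m)as}ds,\qquad z(\tau)=e^{-a\tau}S_{\theta(\tau)}u(t).
$$

Then $\partial_\tau z=\Delta z^m-az\le\Delta z^m-z^q$, because $z^{q-1}\le a$. By comparison, $u(2t)\ge z(t)$.

By (C), $\tau^\alpha S_\tau u(t)$ is nondecreasing in $\tau$. Since $t\le\theta(t)\le te^{(1-m)at}$, it follows that $z(t)\ge e^{-(1+2\gamma)at}S_tu(t)$. Finally, $1+2\gamma=2\beta$. $\square$

## 3. Proof of the theorem

Define

$$
L(t)=\Big(\frac{\mu}{M(t)}\Big)^{2/N},\qquad \rho(t)=t^\beta L(t)^\gamma,\qquad v(t,y)=\big(tL(t)\big)^\alpha\,u\big(t,\rho(t)y\big).
$$

Thus $v$ is $V$ with $\log t$ replaced by $L(t)$, and

$$
\int v(t)=L^{\alpha-N\gamma}M=L^{N/2}M=\mu .
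$$

The mass balance becomes

$$
tL'(t)=\frac2N\,tL\,\frac{\int u^q}{\int u}=\frac{2}{N\mu}\int v(t)^q . \tag{4}
$$

**Step 1. Upper bounds.** Apply (A) and (C) starting from time $t/2$. For all $t>0$,

$$
\|u(t)\|_\infty^{q-1}\le \frac{C\,M(t/2)^{2/N}}t\le\frac Ct .
$$

Hence $-M'/M\le C/t$, and so $M(t/2)\le CM(t)$. Substituting this back gives

$$
t\,\|u(t)\|_\infty^{q-1}\le \frac{C}{L(t)},\qquad\text{that is,}\qquad v\le C. \tag{5}
$$

By (4), $0\le tL'\le C$. Since $L(1)\le CL(0)$ by Lemma 2,

$$
L(0)\le L(t)\le CL(0)+C\log t\qquad(t\ge1). \tag{6}
$$

**Step 2. No mass escapes.** For $r\ge1$, apply Lemma 2 with $R=r\rho(t)$ and multiply by $L^{N/2}$. Since $\rho^{1/\beta}=tL^{N(1-m)/2}$, we get

$$
\int_{|y|>2r}v(t)\le CL(t)^{N/2}\int_{|x|>\rho(t)}u_0+Cr^{-1/(\beta(1-m))}.
$$

By (6), $\rho(t)\ge L(0)^\gamma t^\beta$ and $L(t)=O(\log\rho(t))$. The first term on the right therefore tends to zero by (3), and

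$$
\lim_{r\to\infty}\ \limsup_{t\to\infty}\int_{|y|>r}v(t)=0. \tag{7}
$$

In particular, for large $t$ a fixed ball carries at least half the mass of $v(t)$. By Hölder's inequality and (4), $tL'$ is then bounded below by a positive constant. Together with $0\le L(2t)-L(t)\le C$, this gives

$$
L(t)\to\infty,\qquad \frac{L(2t)}{L(t)}\to1. \tag{8}
$$

**Step 3. Doubling the time acts like $T$.** Since $\rho^2=t\,(tL)^{\alpha(1-m)}$, the scaling invariance of the fast diffusion equation gives

$$
(tL)^\alpha\,\big(S_tu(t)\big)(\rho y)=\big(S_1v(t)\big)(y).
$$

By (5) and (8), the factor $e^{-2\beta at}$ in Lemma 3 tends to $1$. Using (8) again, we obtain, uniformly in $y$,

$$
v(2t,y)=\big(2^\alpha+o(1)\big)\,\big(S_1v(t)\big)(\lambda(t)y),\qquad \lambda(t)=\frac{\rho(2t)}{\rho(t)}\to2^\beta . \tag{9}
$$

By (9) and Lemma 1(a), we can write, for large $t$,

$$
v(t)=w(t)+o(1)\ \text{ in }L^\infty,\qquad \|w(t)\|_\infty+\|\nabla w(t)\|_\infty\le C. \tag{10}
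$$

By (7), (10) and the Arzelà–Ascoli theorem, every sequence $t_n\to\infty$ has a subsequence along which $v(t_n)$ converges in $L^1$ to some $f\in X$ of mass $\mu$. Along that subsequence, (9) gives

$$
v(2t_n)\to Tf\quad\text{in }L^1,
$$

because $S_1$ is an $L^1$ contraction and dilations act continuously on $L^1$.

**Step 4. The profile.** Let $d=\limsup_{t\to\infty}\|v(t)-\sigma\|_1$. Choose $t_n\to\infty$ such that $\|v(2t_n)-\sigma\|_1\to d$ and $v(t_n)\to f$ as in Step 3. Then

$$
\|f-\sigma\|_1\le d=\|Tf-\sigma\|_1 .
$$

Lemma 1(b) forces $f=\sigma$, so $d=0$. Thus $v(t)\to\sigma$ in $L^1$.

The convergence is also uniform. Indeed, $\sigma$ is Lipschitz, so (10) and averaging over balls of any radius $\delta>0$ give

$$
\|v(t)-\sigma\|_\infty\le C\delta+C\delta^{-N}\|v(t)-\sigma\|_1+o(1).
$$

Let $t\to\infty$ and then $\delta\to0$.

**Step 5. The logarithm.** By Step 4, (4) and (2),

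$$
tL'(t)\to\frac2{N\mu}\int\sigma^q=1 .
$$

Hence $\ell(t):=(\log t)/L(t)\to1$, and

$$
V(t,y)=\ell(t)^\alpha\,v\big(t,\ell(t)^\gamma y\big)\longrightarrow\sigma(y)
$$

uniformly in $\mathbb R^N$ and in $L^1(\mathbb R^N)$. $\blacksquare$

## 4. The tail condition is sharp

**Proposition.** *If $u_0\in X$ and $V(t)\to\sigma$ in $L^1$, then (3) holds.*

*Proof.* We may assume that $\varepsilon(R)=\int_{|x|>2R}u_0$ is positive for all $R$. Let $\tilde u\le u$ solve (1) with datum $u_0\mathbf 1_{\{|x|>2R\}}$, and let $\tilde M$ be its mass. Put $t=R^{1/(2\beta)}$ and let $R\to\infty$.

The computation in Lemma 2, with $1-\zeta$ in place of $\zeta$, has $Y(0)=0$ and gives

$$
\int_{|x|<R}\tilde u(t)\le C\big(tR^{-1/\beta}\big)^{1/(1-m)}=Ct^{-1/(1-m)}.
$$

The $L^1$ convergence of $V$ gives

$$
\int_{|x|>R}\tilde u(t)\le(\log t)^{-N/2}\int_{|y|>t^\beta(\log t)^{-\gamma}}V(t)=o\big((\log t)^{-N/2}\big).
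$$

Hence $\tilde M(t)^{-2/N}/\log t\to\infty$.

Estimate (6) did not use (3), and it applies to $\tilde u$ with constants independent of $R$. It reads

$$
\tilde M(t)^{-2/N}\le C\varepsilon(R)^{-2/N}+C\log t .
$$

Therefore $\varepsilon(R)^{-2/N}/\log R\to\infty$, which is (3). $\square$

## Credit for the tools

- Strict $L^1$ contraction as a Lyapunov argument is classical; see Osher and Ralston [11] and Vázquez [15].
- The map $T$ is a renormalization map in the sense of Bricmont, Kupiainen and Lin [4].
- Comparison with the Barenblatt solution of the current mass appears in entropy arguments for supercritical absorption [5, 17].
- Rescaling a solution by one of its own moments appears in [6].
- The change of variables in Lemma 3 is the standard one for linear absorption. In [2] it is used to prove positivity.
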